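\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\it Proof.}\quad}
\newcommand{\QED}{\begin{flushright}Q.E.D.\end{flushright}}
\newcommand{\rem}{\medskip\noindent{\it Remark.}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf The Kapit--Mueller Model and\\[2mm]
the Uniqueness of the Lattice Read--Rezayi States}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{abstract}
By counting the zeros of a wave function along its largest cluster of
particles, we determine the ground states of bosons in the Kapit--Mueller
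model with a $(k+1)$-body on-site repulsion. For every flux $\phi<1$ per
plaquette and every large torus with an even number of flux quanta, the ground
space at filling $k/2$ is spanned by the $k+1$ Read--Rezayi states. For $k=1$
this is the uniqueness of the Laughlin states asserted by Kapit and Mueller.
The condition on the size is optimal: the number of sites must exceed the
number of flux quanta by three. We also show that the lattice and the continuum
have the same zero modes above the filling $(k+1-\phi^{-1})/2$, and that the
lattice has additional ones below it. The comparison with the continuum extends
to multi-component bosons, to color-entangled layers and to surfaces of any
genus.
\end{abstract}

\section{Introduction}

The wave functions of Laughlin \cite{La}, Moore and Read \cite{MR}, and Read
and Rezayi \cite{RR} owe much of their role in the fractional quantum Hall
effect to their parent Hamiltonians. For bosons in the lowest Landau level, the
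level $k$ Read--Rezayi states are the densest zero modes of the $(k+1)$-body
contact repulsion. Their filling is $\nu=k/2$, and the cases $k=1,2$ are the
Laughlin and the Moore--Read states. Kapit and Mueller \cite{KM} found a lattice
counterpart of this construction. For any flux $0<\phi<1$ per plaquette, they
gave a Gaussian hopping whose ground states are the functions of the lowest
Landau level, sampled at the sites. With an on-site repulsion added, the sampled
Laughlin states are exact many-body ground states. The model has since been used
for non-Abelian states \cite{KGM,KS} and extended to bands of higher Chern
number \cite{BLB}. For recent developments, see \cite{CS,JW,Shen}.

The term parent Hamiltonian contains two claims: the given states are ground
states, and there are no others. On the lattice the first claim is inherited
from the continuum, but the second is not. The contact repulsion forces a wave
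function to vanish whenever $k+1$ particles meet. The on-site repulsion does so
only when they meet at one of finitely many points.

In \cite{KM}, uniqueness up to topological degeneracy is asserted for all
$\phi$, on the ground that the two interactions are equivalent. It is checked
there numerically for four particles at $\phi=1/2$. Exact degeneracies of the
non-Abelian and multi-layer models are reported in \cite{BLB}. The possibility
of lattice zero modes without a continuum counterpart has been pointed out for a
related model in \cite{CS}, where they are expected to disappear for large
magnetic unit cells. For small flux there is indeed an elementary argument. On a
torus with $s$ sites and $n=\phi s$ flux quanta, the amplitude of $k+1$
coinciding particles has $(k+1)n$ zeros. Hence the two interactions have the
same zero modes if $\phi<1/(k+1)$. This excludes $\phi=1/2$ for every $k$, and
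$\phi=1/3$ for every non-Abelian state. To our knowledge, no proof of uniqueness
has been given outside this range.

On the sphere, the corresponding question is one about hypersurfaces with
multiple points on a rational normal curve. It has been studied in algebraic
geometry \cite{CT,BDP}, and a complete dimension formula is given in
\cite{LPS}. These results do not cover the torus, on which the lattice model and
its topological degeneracy are defined.

In this paper we settle the uniqueness problem for all $k$ and all $\phi<1$. We
prove that, for even $n\geq8$ and
\begin{equation}
s\geq n+3,
\end{equation}
the ground space at $\nu=k/2$ has dimension $k+1$, and that there is no zero mode
at higher filling (Theorem \ref{main}). For $s=n+1$ and $s=n+2$ the degeneracy
is larger. We also find that the on-site and the contact interactions are
\emph{not} equivalent in general. On large tori they have the same zero modes
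for $\nu>\nu_c$ and different ones for $0<\nu<\nu_c$, where
\begin{equation}\label{nuc}
\nu_c=\frac12\Bigl(k+1-\frac1\phi\Bigr)
\end{equation}
(Corollary \ref{sharp}). The comparison with the continuum is carried out for
any number of layers and in any genus (Theorems \ref{genus} and \ref{torus}). We
deal with zero modes only, and give no estimate of the spectral gap.

The method is to look at the largest number $r$ of particles which can meet,
instead of at $k+1$ of them. Such a cluster has a zero of order $r-k$ at every
site. Because it cannot be enlarged, it also has a zero at every other particle,
and this zero is double in one suitably chosen layer. If $r>k$, these are too
many zeros. The filtration of symmetric functions by clusters goes back to
Stoyanovsky and Feigin \cite{SF}. On the torus we obtain the optimal bound by
shifting the other particles along with the cluster, so that their
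quasi-periods stay fixed.

The plan of the paper is the following. Section 2 recalls the model and describes
its zero modes as sections of line bundles. Section 3 introduces the cluster
functions and locates their zeros. In Section 4 we compare the lattice with the
continuum, and in Section 5 we compute the ground state degeneracy. Section 6
constructs the additional zero modes. Appendix A contains a proof of the one-body
statement used in Section 2.

\section{The Kapit--Mueller Model}

In this section we recall the model of \cite{KM} and put it in a form which also
covers several layers.

\subsection{Notations}

Let $X$ be a compact connected Riemann surface and $p:Y\to X$ an unramified
covering of degree $C\geq1$. The sheets of $Y$ are the layers. We allow $Y$ to be
disconnected, and denote its components by $Y_i$ and their degrees over $X$ by
$d_i$. Let $L$ be a holomorphic line bundle on $Y$ with
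\[
\deg L|_{Y_i}=nd_i\qquad\mbox{for all } i .
\]
The rational number $n>0$ is the flux per layer. We set $N=Cn$ and
$V=H^0(Y,L)$. The space $V$ is the lowest Landau level.

We identify the symmetric power $S^MV$ with the space of symmetric sections
$\psi(y_1,\dots,y_M)$ of $L^{\boxtimes M}$ on $Y^M$. The direct sum $SV$ of these
spaces is a polynomial ring. Evaluation at $y\in Y$, in a basis of the fibre
$L_y$, extends to a derivation $a(y)$ of $SV$. For $r\leq M$, the element
$a(y)^r\psi$ is a nonzero constant times $\psi(y,\dots,y,\,\cdot\,)$ with $r$
copies of $y$.

If $X$ has genus one and $Y$ is connected, we choose origins so that $p$ is an
isogeny of elliptic curves. The first Chern class of a line bundle on $Y^M$ is
then a Hermitian form. We normalize it so that a bundle of degree $d$ on the
$i$-th factor has the form $d|y_i|^2$. The divisor
$\Delta_{ij}^\eta=\{y_i-y_j=\eta\}$ has the form $|y_i-y_j|^2$. We use two
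standard facts \cite{Mu}. A bundle whose form vanishes is an exterior product of
bundles of degree zero. A bundle whose form is positive definite has $H^1=0$.

\subsection{Definition of the model}

Let $\Lambda\subset\Z[i]$ be a sublattice of index $s$, and let $t>0$ satisfy
$ts\in\Z$. Take a map $\chi:\Lambda\to U(1)$ with
$\chi(\lambda+\lambda')=\chi(\lambda)\chi(\lambda')e^{i\pi t\im(\bar\lambda\lambda')}$,
and consider the boundary condition
\begin{equation}\label{bc}
u(z+\lambda)=\chi(\lambda)\,e^{i\pi t\im(\bar\lambda z)}\,u(z)
\qquad(\lambda\in\Lambda).
\end{equation}
We write $V(t,\chi)$ for the space of solutions on $\C$ such that
$e^{\pi t|z|^2/2}u(z)$ is entire. It is the space of sections of a line bundle of
degree $ts$ on $\C/\Lambda$. We also set $G(x+iy)=(-1)^{x+y+xy}$ for $x,y\in\Z$.

\begin{dfn}{\bf (Kapit--Mueller hopping)}\ \cite{KM}\quad
Let $0<n<s$ be an integer and $\phi=n/s$. On functions on $\Z[i]$ satisfying
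\eqref{bc} with $t=\phi$, define
\begin{equation}\label{hop}
(Ju)(z)=\sum_{z'\in\Z[i]}G(z'-z)\,e^{-\frac\pi2(1-\phi)|z'-z|^2}\,
e^{i\pi\phi\im(z\bar z')}\,u(z').
\end{equation}
\end{dfn}

The term $z'=z$ is omitted in \cite{KM}. It only shifts the energy.

\begin{prop}\label{onebody}
The operator $J$ is non-negative. Its kernel consists of the restrictions of the
elements of $V(\phi,\chi)$ to $\Z[i]$.
\end{prop}

This is known \cite{KM,Shen}. For completeness we prove it in Appendix A. It is
the only property of $J$ which we need, so we adopt a more general definition.

Let $D\subset X$ be any set of $s>n$ points. The sites are the points of
$p^{-1}(D)$. The one-body space is the orthogonal sum of the lines $L_y$ over
the sites, with arbitrary metrics. Since $s>n$, restriction embeds $V$ in this
space.

\begin{dfn}{\bf (Lattice Hamiltonian)}\quad
Let $J$ be a non-negative one-body operator with kernel $V$, and $\widehat J$ its
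bosonic second quantization. For $x\in D$, let $\widehat n_x$ be the total number
of particles on the fibre $p^{-1}(x)$. For $k\geq1$ and $U>0$ we set
\begin{equation}\label{ham}
H=\widehat J+U\sum_{x\in D}\widehat n_x(\widehat n_x-1)\cdots(\widehat n_x-k).
\end{equation}
For $U=\infty$ we let $H$ be the compression of $\widehat J$ to the subspace on
which $\widehat n_x\leq k$ for all $x$.
\end{dfn}

The Kapit--Mueller model is the case $Y=X=\C/\Lambda$, $D=\Z[i]/\Lambda$. If $Y$
consists of $C$ copies of $X$, we obtain bosons with $C$ components. If
$Y=\C/\Lambda'$ with $\Lambda'\subset\Lambda$ of index $C$, and $J$ is given by
\eqref{hop} for $\Lambda'$, the layers are permuted along the cycles of $X$.
These are the color-entangled boundary conditions which describe bands of Chern
number $C$ \cite{BQ,WRB,BLB}.

\subsection{Zero modes}

For any subset $D\subset X$, let
\[
Z_k^M(D)=\bigl\{\psi\in S^MV\ \big|\ \psi(y_1,\dots,y_M)=0\
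\mbox{ if }\ p(y_1)=\dots=p(y_{k+1})\in D\bigr\}.
\]
For $M\leq k$ there is no condition. The space $Z_k^M(X)$ is the kernel of the
contact repulsion in the continuum, and $Z_k^M(X)\subset Z_k^M(D)$.

\begin{prop}\label{kernel}
For $0<U\leq\infty$, restriction to the sites identifies $Z_k^M(D)$ with the
kernel of $H$ in the $M$-particle sector.
\end{prop}

\pf Both terms of \eqref{ham} are non-negative, and the kernel of $\widehat J$ is
$S^MV$. Hence, also for $U=\infty$, the zero modes are those $\psi\in S^MV$ which
vanish on every configuration of sites with $k+1$ particles in one fibre. An
element of $V$ which vanishes at all sites is zero. So the remaining $M-k-1$
particles may be placed anywhere on $Y$.
\QED

Since $H\geq0$, the space $Z_k^M(D)$ is the ground space whenever it is nonzero.

\section{Clusters}

Throughout this section, $\psi$ is a nonzero element of $S^MV$ with $M\geq1$.

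\subsection{Height and cluster functions}

\begin{dfn}{\bf (Height)}\quad
The height of $\psi$ is the largest integer $r\leq M$ such that $\psi$ does not
vanish identically on the locus $p(y_1)=\dots=p(y_r)$.
\end{dfn}

Thus $\psi\in Z_k^M(X)$ if and only if $r\leq k$. We set $m=M-r$. The space
\[
\{(y_0,y_1,\dots,y_r)\in Y^{r+1}\mid p(y_0)=p(y_1)=\dots=p(y_r)\}
\]
is an unramified covering of $X$. Let $\Gamma$ be one of its connected
components, and regard the $y_i$ as maps $\Gamma\to Y$. The {\it cluster
function} of $\Gamma$ is
\begin{equation}
T_\Gamma(\gamma;w)=\psi\bigl(y_1(\gamma),\dots,y_r(\gamma),w_1,\dots,w_m\bigr)
\qquad(\gamma\in\Gamma,\ w\in Y^m).
\end{equation}
The point $y_0$ does not enter $T_\Gamma$. It serves to mark one layer. The maps
$y_i$ and $y_0$ lift the same map $\Gamma\to X$, so they agree either everywhere
or nowhere. Let $\mu(\Gamma)$ be the number of $i\geq1$ with $y_i=y_0$.

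\begin{dfn}{\bf (Extremal cluster)}\quad
Fix a component $Y_1$ of $Y$. We call $\Gamma$ extremal if $y_0(\Gamma)=Y_1$,
$T_\Gamma\neq0$, and $\mu(\Gamma)$ is maximal among the components with these two
properties.
\end{dfn}

Since $Y_1$ meets every fibre of $p$, an extremal cluster exists for every choice
of $Y_1$.

\subsection{Zeros of the cluster functions}

We work over a disc in $X$ with coordinate $z$, and fix a trivialization of $L$
over its preimage. A sheet of $\Gamma$ over the disc is given by local sections
$y_0(z),\dots,y_r(z)$ of $p$.

\begin{lem}\label{sites}
Let $\psi\in Z_k^M(D)$ have height $r>k$. For every $w$, the function
$T_\Gamma(\,\cdot\,;w)$ vanishes to order at least $r-k$ at each point of $\Gamma$
over $D$.
\end{lem}

\pf Let $z=0$ be a point of $D$. The function
$\psi(y_1(z_1),\dots,y_r(z_r),w)$ vanishes whenever $k+1$ of the $z_i$ are zero.
Hence each monomial in its Taylor expansion at the origin contains at least $r-k$
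of the variables. Setting all $z_i$ equal to $z$ gives the claim.
\QED

\begin{lem}\label{particles}
Let $\Gamma$ be extremal and $1\leq j\leq m$. Then $T_\Gamma$ vanishes on the
divisor $p(w_j)=p(y_0(\gamma))$ of $\Gamma\times Y^m$. On its component
$w_j=y_0(\gamma)$, it vanishes to order at least two.
\end{lem}

\pf The first claim follows from the definition of the height. For the second,
take $j=1$, fix $w'=(w_2,\dots,w_m)$, and set
\[
f(z_0,z_1,\dots,z_r)=\psi\bigl(y_0(z_0),y_1(z_1),\dots,y_r(z_r),w'\bigr).
\]
By the first claim $f(z,\dots,z)=0$. Differentiating in $z$, we get
\begin{equation}\label{sum}
\sum_{i=0}^r(\partial_if)(z,\dots,z)=0 .
\end{equation}
Let $i\geq1$. If $y_i=y_0$, then $f$ is symmetric in $z_0$ and $z_i$, so the
$i$-th term of \eqref{sum} equals the zeroth one.

Suppose that $y_i\neq y_0$. Replacing $y_i$ by $y_0$ in $(y_0,y_1,\dots,y_r)$
gives a sheet of a component $\Gamma'$ with $y_0(\Gamma')=Y_1$ and
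$\mu(\Gamma')=\mu(\Gamma)+1$. By extremality $T_{\Gamma'}=0$. We evaluate
$T_{\Gamma'}$ at $w=(y_i(z_i),w')$ and use the symmetry of $\psi$. This shows that
$f$ vanishes for every $z_i$ when all its other arguments are equal to $z$. Hence
the $i$-th term of \eqref{sum} is zero.

Therefore \eqref{sum} reduces to $(\mu(\Gamma)+1)(\partial_0f)(z,\dots,z)=0$, and
$f(z_0,z,\dots,z)$ is divisible by $(z_0-z)^2$. This function is the local
expression of $T_\Gamma$ near $w_1=y_0(\gamma)$.
\QED

\section{The Lattice and the Continuum}

We now compare the zeros found in Section 3 with the degree of the cluster
function.

\subsection{Surfaces of any genus}

\begin{thm}\label{genus}
Let $X$, $Y$ and $D$ be arbitrary. If $s\geq n+2$ and
\begin{equation}\label{crude}
s>(k+1)(n+2)-\frac{C+1}{C}\,M,
\end{equation}
then $Z_k^M(D)=Z_k^M(X)$.
\end{thm}

\pf Suppose that $\psi\in Z_k^M(D)$ has height $r>k$. The conditions defining
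$Z_k^M(D)$ and $Z_k^M(X)$ are pointwise. So we may assume that $\psi$ is supported
on the configurations with a fixed number $M_i$ of particles on each $Y_i$. Since
$\sum_i M_i=M$ and $\sum_i d_i=C$, we can choose $Y_1$ with $M_1/d_1\geq M/C$.
Let $\Gamma$ be extremal for $Y_1$, and let $e$ be its degree over $X$.

Fix $w$ such that $T_\Gamma(\,\cdot\,;w)\neq0$ and such that the points $p(w_j)$
are distinct and lie outside $D$. At least $M_1-r$ of the $w_j$ lie on $Y_1$. Each
bundle $y_i^*L$ has degree $en$ on $\Gamma$, so $T_\Gamma(\,\cdot\,;w)$ has $ern$
zeros.

By Lemma \ref{sites}, at least $e(r-k)s$ of them lie over $D$. By Lemma
\ref{particles}, all $e$ points over each $p(w_j)$ are zeros. If $w_j\in Y_1$, the
$e/d_1$ points with $y_0(\gamma)=w_j$ are zeros of order at least two. Dividing by
$e$, we obtain
\[
rn\ \geq\ (r-k)s+(M-r)+\frac{M_1-r}{d_1}\ \geq\ (r-k)s+\frac{C+1}{C}M-2r .
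\]
Equivalently,
\begin{equation}\label{count}
(r-k)(s-n-2)\leq k(n+2)-\frac{C+1}{C}M .
\end{equation}
The left hand side is at least $s-n-2$. This contradicts \eqref{crude}.
\QED

The Halperin states \cite{Ha} and the non-Abelian spin-singlet states \cite{AS} on
the torus have $M=knC/(C+1)$. For them \eqref{crude} reads $s>n+2k+2$. This holds
for every fixed $\phi<1$ as soon as the torus is large.

\rem For $C=1$ and $M>k$, the space $Z_k^M(D)$ consists of the forms of degree $M$
on $V^*$ with multiplicity at least $M-k$ at the images of the points of $D$. For
$X=\mathbb P^1$, \eqref{count} is the known bound for the multiplicity of the
rational normal curve in the base locus \cite{BDP,LPS}.

\subsection{The torus}

From now on $X$ has genus one and $Y$ is connected. A component $\Gamma$ consists
of the points $(y,y+\eta_1,\dots,y+\eta_r)$ with fixed $\eta_i\in\ker p$. We
identify it with $Y$ by means of $y$.

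\begin{prop}\label{slope}
Assume $N>C+1$. Let $\psi$ have height $r$ and let $\Gamma$ be extremal. If
$B\geq0$ is a divisor on $Y$ and $T_\Gamma$ vanishes on the divisor $B\times Y^m$,
then
\begin{equation}\label{ineq}
\deg B\ \leq\ \frac{N\bigl(rN-(C+1)M\bigr)}{N-C-1}.
\end{equation}
\end{prop}

\pf Set $c=C+1$ and $q=N-c$. For $b\in Y^m$ consider the curve
\[
Y\longrightarrow Y\times Y^m,\qquad u\longmapsto(qu;\ b_1-cu,\dots,b_m-cu).
\]
These curves cover $Y\times Y^m$, so we can choose $b$ such that the pull-back of
$T_\Gamma$ is nonzero. Multiplication by an integer $l$ multiplies degrees by
$l^2$. Hence the pull-back has $rNq^2+mNc^2$ zeros.

The divisor $B\times Y^m$ accounts for $q^2\deg B$ of them. By Lemma
\ref{particles}, for each $j$ the divisor of $T_\Gamma$ also contains the $C$
divisors $\{w_j=y+\eta\}$, $\eta\in\ker p$, the one with $\eta=0$ twice. Each of
them pulls back to the $N^2$ solutions of $Nu=b_j-\eta$. Therefore
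\[
q^2\deg B\ \leq\ rNq^2+mNc^2-mcN^2=qN(rq-mc).
\]
Since $rq-mc=rN-cM$, this is \eqref{ineq}.
\QED

\rem Along these curves the isomorphism class of the bundle seen by each particle
$w_j$, taken relative to its moving position, does not change. For $C=1$,
\eqref{ineq} can also be deduced from the semistability of the normal bundle of an
elliptic normal curve, due to Ein and Lazarsfeld \cite{EL}.

\medskip
We measure the distance from the filling $M/N=k/(C+1)$ by
\[
h=kN-(C+1)M,\qquad h_+=\max(h,0).
\]

\begin{thm}\label{torus}
Assume $N>C+1$. If
\begin{equation}\label{fine}
s>\frac{n\,(N+h_+)}{N-C-1},
\end{equation}
then $Z_k^M(D)=Z_k^M(X)$. Moreover $Z_k^M(X)=0$ if $h<0$.
\end{thm}

\pf Suppose that $\psi\in Z_k^M(D)$ has height $r>k$. By Lemma \ref{sites} we may
take $B=(r-k)\,p^*D$ in Proposition \ref{slope}. This gives
\[
(r-k)Cs\ \leq\ \frac{N\bigl((r-k)N+h\bigr)}{N-C-1}\ \leq\
(r-k)\frac{N(N+h_+)}{N-C-1},
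\]
contrary to \eqref{fine}. If $\psi\in Z_k^M(X)$ is nonzero, take $B=0$. Then
$(C+1)M\leq rN\leq kN$, so that $h\geq0$.
\QED

\section{Ground State Degeneracy}

Theorem \ref{torus} reduces the ground state problem to the continuum. The
degeneracies in the next two propositions are well known in physics
\cite{HR,RR,BQ}. We prove them in order to make the final statement
unconditional.

\begin{prop}\label{laughlin}
If $N=(C+1)M$, then $\dim Z_1^M(X)=C+1$.
\end{prop}

\pf A symmetric section vanishes to even order on $\Delta_{ij}^0$. Hence
$Z_1^M(X)$ consists of the symmetric sections of $L^{\boxtimes M}$ which vanish on
\[
\Delta=\sum_{i<j}\Bigl(\Delta^0_{ij}+\sum_{\eta\in\ker p}\Delta_{ij}^\eta\Bigr).
\]
The bundle $L^{\boxtimes M}(-\Delta)$ has the form
\[
N\sum_i|y_i|^2-(C+1)\sum_{i<j}|y_i-y_j|^2=(C+1)\,|y_1+\dots+y_M|^2,
\]
and its isomorphism class is invariant under permutations. It is therefore the
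pull-back of a bundle of degree $C+1$ under the sum map $Y^M\to Y$. This map has
connected fibres, so the space of sections has dimension $C+1$.

Regarded as a section of $L^{\boxtimes M}$, a nonzero element of this space has a
permutation invariant divisor. So it is symmetric or antisymmetric. Its order on
$\Delta^0_{ij}$ is exactly two, hence it is symmetric.
\QED

For $C=1$ we call the nonzero elements of this space the Laughlin states of $L$.

\begin{prop}\label{readrezayi}
Let $C=1$, let $n$ be even and $M=kn/2$. Let $F_1,F_2$ be a basis of
$Z_1^{n/2}(X)$. Then the products
\begin{equation}\label{rrstates}
F_1^{\,j}F_2^{\,k-j}\in SV\qquad(0\leq j\leq k)
\end{equation}
form a basis of $Z_k^M(X)$.
\end{prop}

These symmetrized products of Laughlin states are the Read--Rezayi states in the
form found in \cite{CGT}.

\medskip
\pf We have $a(y)^2F_i=0$ for all $y$. By the Leibniz rule, $a(y)^{k+1}$
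annihilates \eqref{rrstates}. The products are linearly independent, because $SV$
is a domain and a nonzero binary form is a product of linear factors.

It remains to show $\dim Z_k^M(X)\leq k+1$, which we do by induction on $n$. For
$n=2$ the space is $S^kV$, of dimension $k+1$. Let $n\geq4$ and fix $x\in X$. For
$\psi\in Z_k^M(X)$ set
\[
\psi'(w)=\psi(\underbrace{x,\dots,x}_{k},w_1,\dots,w_{M-k}).
\]
Let $\psi\neq0$. Then \eqref{ineq} with $B=0$ shows that its height is exactly
$k$. The right hand side of \eqref{ineq} is now zero, so $B=x$ is impossible. This
means $\psi'\neq0$.

By Lemma \ref{particles}, $\psi'$ is a symmetric section of
$L(-2x)^{\boxtimes(M-k)}$. It vanishes when $k+1$ of its arguments coincide. Thus
$\psi\mapsto\psi'$ embeds $Z_k^M(X)$ in the corresponding space for the bundle
$L(-2x)$, which has degree $n-2$, with $M-k=k(n-2)/2$ particles.
\QED

We arrive at the main result.

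\begin{thm}\label{main}
Consider the Hamiltonian \eqref{ham} with one layer, $k\geq1$ and
$0<U\leq\infty$, on a torus with $n$ flux quanta and $s$ sites. Assume that
$n\geq8$ is even and $s\geq n+3$.

For $M=kn/2$, the ground state energy is zero. The ground space has dimension
$k+1$ and is spanned by the restrictions of the Read--Rezayi states
\eqref{rrstates}. For $M>kn/2$, the ground state energy is positive.
\end{thm}

\pf Here $h\leq0$, and \eqref{fine} reads
\[
s>\frac{n^2}{n-2}=n+2+\frac4{n-2}.
\]
This follows from the assumptions. Now combine Proposition \ref{kernel}, Theorem
\ref{torus} and Proposition \ref{readrezayi}.
\QED

In the Kapit--Mueller model $s-n=(1-\phi)s$. So the condition $s\geq n+3$ holds at
every flux $\phi<1$ once $s\geq3/(1-\phi)$. Using Proposition \ref{laughlin} in
the same way, we obtain the Abelian case of the color-entangled models.

\begin{cor}
Let $Y$ be connected, $k=1$, $M\geq2$ and $N=(C+1)M$. If $s>nN/(N-C-1)$, the
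ground space of \eqref{ham} has dimension $C+1$.
\end{cor}

\rem When both $C$ and $k$ exceed one, Theorem \ref{torus} identifies the lattice
zero modes with those of the continuum. We do not compute the dimension of the
latter space here.

\section{Additional Zero Modes}

In this section $C=1$, so that $Y=X$ and $h=kn-2M$. For $h\geq0$, condition
\eqref{fine} reads
\begin{equation}\label{fine1}
s>n+h+\frac{2(n+h)}{n-2}.
\end{equation}
We show that the lattice has additional zero modes when $s\leq n+h+2$. We begin
with $k=1$.

\begin{lem}\label{extra}
Let $2\leq M\leq n/2$ and $h=n-2M$. If $D$ has $n+h+2$ points, then $Z_1^M(D)$
contains an element of height two.
\end{lem}

\pf The bundle $A=\cO(D)\otimes L^{-1}$ has degree $h+2$. Choose a nonzero section
$\beta$ of $A$ and a section $\delta$ of $L\otimes A$ with divisor $D$. On $X^M$,
with coordinates $y_0,y_1,\dots,y_{M-1}$, consider
\[
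\mathcal A=L\boxtimes A^{\boxtimes(M-1)},\qquad
S=\sum_{b=1}^{M-1}\{y_0=y_b\}.
\]
On the $b$-th component of $S$ we prescribe the section
\begin{equation}\label{data}
\delta(y_b)\prod_{c\geq1,\ c\neq b}\beta(y_c)
\end{equation}
of $\mathcal A$. These sections agree on the pairwise intersections of the
components. Since $S$ has simple normal crossings, they define a section of
$\mathcal A|_S$.

The form of $\mathcal A(-S)$ is
\begin{multline*}
n|y_0|^2+\sum_{b=1}^{M-1}\Bigl((h+2)|y_b|^2-|y_0-y_b|^2\Bigr)\\
=\Bigl(n-(M-1)\frac{h+2}{h+1}\Bigr)|y_0|^2
+(h+1)\sum_{b=1}^{M-1}\Bigl|y_b+\frac{y_0}{h+1}\Bigr|^2 .
\end{multline*}
The first coefficient is at least $n-2(M-1)>0$, so the form is positive definite.
Hence $H^1(\mathcal A(-S))=0$, and \eqref{data} extends to a section
$u(y_0;y_1,\dots,y_{M-1})$ of $\mathcal A$. By averaging, we may take $u$ symmetric
in $y_1,\dots,y_{M-1}$.

The bundle $L\otimes A^{-1}$ has degree $2(M-1)$. Let $F$ be one of its Laughlin
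states, and set
\[
\psi(y_0,\dots,y_{M-1})=\sum_{b=0}^{M-1}u(y_b;y^{(b)})\,F(y^{(b)})\ \in\ S^MV,
\]
where $y^{(b)}$ is the list of all arguments other than $y_b$. Put $y_0=y_1=y$. The
terms with $b\geq2$ vanish, since $F$ vanishes when two of its arguments coincide.
We are left with
\[
\psi(y,y,w_1,\dots,w_{M-2})=2\,\delta(y)\,F(y,w_1,\dots,w_{M-2})\prod_{j}\beta(w_j).
\]
This is not identically zero, and it vanishes for $y\in D$. If $M\geq3$, it also
vanishes for $w_1=y$. Hence $\psi$ lies in $Z_1^M(D)$ and has height two.
\QED

\begin{thm}\label{converse}
Let $n\geq4$ and $k+1\leq M\leq k\lfloor n/2\rfloor$. If $s\leq n+h+2$, then
$Z_k^M(D)$ is strictly larger than $Z_k^M(X)$.
\end{thm}

\pf Adding points to $D$ can only decrease $Z_k^M(D)$, so we may assume
$s=n+h+2$. Write $M=M_1+\dots+M_k$ with $M_1\geq2$ and $1\leq M_c\leq n/2$ for all
$c$. The numbers $h_c=n-2M_c$ add up to $h$. Split $D$ into disjoint sets with
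$|D_1|=n+h_1+2$ and $|D_c|=h_c$ for $c\geq2$.

Let $\psi_1\in Z_1^{M_1}(D_1)$ be given by Lemma \ref{extra}. For $c\geq2$, let
$\psi_c\in S^{M_c}V$ be a Laughlin state of $L(-D_c)$. Then $a(y)^3\psi_1=0$ and
$a(y)^2\psi_c=0$ for all $y$. The Leibniz rule gives
\[
a(y)^{k+1}(\psi_1\cdots\psi_k)=\frac{(k+1)!}{2}\,
\bigl(a(y)^2\psi_1\bigr)\prod_{c=2}^k\bigl(a(y)\psi_c\bigr).
\]
For $y\in D_c$ the $c$-th factor vanishes. For generic $y$ no factor vanishes, and
$SV$ is a domain. Hence $\psi_1\cdots\psi_k$ belongs to $Z_k^M(D)$ but not to
$Z_k^M(X)$.
\QED

Comparing Theorem \ref{converse} with \eqref{fine1}, we locate the threshold.

\begin{cor}\label{sharp}
{\rm (i)} Let $n$ be even and $0\leq h<n/2-3$. Then $Z_k^M(D)=Z_k^M(X)$ if and
only if $s\geq n+h+3$. In particular, the assumption $s\geq n+3$ in Theorem
\ref{main} cannot be weakened.

{\rm (ii)} Let $n\to\infty$ with $n/s\to\phi\in(0,1)$ and $M/n\to\nu>0$, and let
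$\nu_c$ be given by \eqref{nuc}. For large $n$, we have $Z_k^M(D)=Z_k^M(X)$ if
$\nu>\nu_c$, and $Z_k^M(D)\neq Z_k^M(X)$ if $\nu<\nu_c$.
\end{cor}

\pf In (i), the last term of \eqref{fine1} is smaller than $3$. Also $n\geq8$ and
$k+1\leq M\leq kn/2$, so Theorem \ref{converse} applies.

In (ii), the right hand side of \eqref{fine} is $n+h_++O(1)$, and
$(s-n-h)/n\to2(\nu-\nu_c)$. Since also $(s-n)/n\to\phi^{-1}-1>0$, Theorem
\ref{torus} applies for $\nu>\nu_c$. If $\nu<\nu_c$, then $\nu<k/2$, and the
assumptions of Theorem \ref{converse} hold for large $n$.
\QED

Note that $\nu_c>0$ exactly when $\phi>1/(k+1)$. Thus the elementary argument of
the Introduction stops at the flux where the equivalence of the two interactions
begins to fail.

\appendix
\section{Proof of Proposition \ref{onebody}}

Set $t=1-\phi$ and
\[
K(z,z')=\exp\Bigl(\pi t\bigl(z\bar z'-\tfrac12|z|^2-\tfrac12|z'|^2\bigr)\Bigr).
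\]
Since $G(z'-z)=G(z)G(z')e^{-i\pi\im(z\bar z')}$ on $\Z[i]$, the kernel of
\eqref{hop} equals $G(z)G(z')\overline{K(z,z')}$. Hence the antiunitary map
$u\mapsto v=G\bar u$ transforms $J$ into the operator
\[
v\longmapsto g|_{\Z[i]},\qquad g(z)=\sum_{z'\in\Z[i]}K(z,z')v(z').
\]
The function $v$ satisfies \eqref{bc} with flux $t$ and with $\chi'=G\bar\chi$ in
place of $\chi$. It follows that $g$ belongs to $V'=V(t,\chi')$, a space of
dimension $s-n$.

Let $R$ be the restriction map from $V'$ to the sites. It is injective, since a
nonzero element of $V'$ has $s-n<s$ zeros. Every $f\in V'$ is bounded and satisfies
the reproducing formula $f(z')=t\int_\C K(z',z)f(z)\,d^2z$. Unfolding the sum which
defines $g$, we get
\[
\int_{\C/\Lambda}\overline{f(z)}\,g(z)\,d^2z
=\frac1t\sum_{z'\in\Z[i]/\Lambda}\overline{f(z')}\,v(z').
\]
So $g=t^{-1}R^*v$, and $J$ is transformed into $t^{-1}RR^*$. This operator is
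non-negative. Its kernel is the orthogonal complement of $RV'$ and has dimension
$n$.

The space $V(\phi,\chi)$ also has dimension $n$, and its restriction to the sites
is injective. It therefore suffices to prove Perelomov's sum rule \cite{Pe} in the
form
\begin{equation}\label{perelomov}
\sum_{z\in\Z[i]/\Lambda}G(z)\,u(z)f(z)=0
\qquad\bigl(u\in V(\phi,\chi),\ f\in V'\bigr).
\end{equation}
The entire function $\Phi=e^{\pi|z|^2/2}uf$ satisfies
\[
\Phi(z+\lambda)=G(\lambda)\,e^{\pi(\bar\lambda z+|\lambda|^2/2)}\,\Phi(z)
\qquad(\lambda\in\Lambda).
\]
The Weierstrass function $\sigma$ of the lattice $\Z[i]$ obeys the same relation
for all $\lambda\in\Z[i]$. In particular
$\sigma'(\lambda)=G(\lambda)e^{\pi|\lambda|^2/2}$. Hence $\Phi/\sigma$ is elliptic
for $\Lambda$, and the left hand side of \eqref{perelomov} is the sum of its
residues, which is zero.
\QED

\end{document}
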